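\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ber}{Ber}

\title{Stochastically ordered processes may have\\
no invariant coupling but the independent one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every countable nonamenable group, and for all $0<p<q<1$, we construct a
mixing invariant random subset $Y$ that lies stochastically between the
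Bernoulli percolations of densities $p$ and $q$, yet is independent of each of
them in every invariant coupling. In fact $Y$ can be made disjoint, in the
sense of Furstenberg, from any invariant process given in advance.
\end{abstract}

\section{Introduction}\label{s.intro}

Many probabilistic models are random labelings of a Cayley graph whose law is
preserved by the group. The edges of the graph play no role for us, so let
$\Gamma$ be any countable group, with identity $o$, and let $\Lambda$ be a
standard Borel space of labels. The group acts on $\Lambda^\Gamma$ by
$(\gamma x)(v)=x(\gamma^{-1}v)$. A random labeling $X$ is \emph{invariant} if
$\gamma X$ has the law of $X$ for every $\gamma$. It is \emph{mixing} if, in
addition, $\operatorname{Cov}(f(X),g(\gamma X))\to0$ as $\gamma$ leaves every
finite set, for all bounded Borel $f$ and $g$.

\begin{Definition}
A coupling of two invariant labelings is \emph{invariant} if the pair is an
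invariant labeling. The two labelings are \emph{disjoint} \cite{Fur} if the
independent coupling is their only invariant coupling.
\end{Definition}

\begin{Definition}
A coupling of $\{0,1\}$-labelings $X$ and $Y$ is \emph{monotone} if $X\le Y$
almost surely. We write $X\preceq Y$ if such a coupling exists.
\end{Definition}

For example, let $\Ber(p)$ be the i.i.d.\ $\{0,1\}$-labeling of density $p$.
Thresholding one family of uniform variables at two levels $p\le q$ couples
$\Ber(p)$ and $\Ber(q)$ in a way that is both monotone and invariant. Schramm
and Lyons asked whether the two requirements can always be met together (see
\cite[Question 1.4]{Mes} and \cite[Question 2.4]{AL}).

\begin{Question}\label{q.main}
If $X\preceq Y$ are invariant, must they have an invariant monotone coupling?
\end{Question}

On amenable groups they must, since one can average a monotone coupling over
F\o lner sets; see \cite[Proposition 8.6]{AL}. Mester \cite{Mes} found a
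counterexample on $(\Z_2*\Z_2*\Z_2)\times\Z_n$ for $n\ge376$. Ray and Spinka
\cite{RS} gave sufficient conditions for invariant domination on nonamenable
graphs. They noted that neither of Mester's processes is i.i.d., and left open
whether the smaller process in a counterexample can be
\cite[Section 5.3]{RS}.

The independent coupling is always invariant, so the strongest possible
negative answer to Question~\ref{q.main} would be an ordered pair with no other
invariant coupling. We show that every nonamenable group has such a pair.

\begin{Theorem}\label{t.main}
Let $\Gamma$ be a countable nonamenable group, let $X$ be any invariant
labeling of $\Gamma$, and let $0<p<q<1$. Then there is a mixing invariant
$\{0,1\}$-labeling $Y$ of $\Gamma$ which is disjoint from $X$ and satisfies
\[
\Ber(p)\preceq Y\preceq\Ber(q).
\]
\end{Theorem}

Take $X=\Ber(p)$ and $q$ close to $p$. Then $X$ and $Y$ have a monotone
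coupling in which they differ at each vertex with probability at most $q-p$,
but in every invariant coupling the two whole processes are independent. If we
take for $X$ the i.i.d.\ uniform labeling instead, then $Y$ is disjoint from
every factor of i.i.d. As in \cite{Mes}, invariance always refers to $\Gamma$.
We make no claim about the full automorphism group of a Cayley graph, which is
the symmetry group used in \cite{RS}.

The theorem also determines how far from monotone the best invariant coupling
can be.

\begin{Corollary}\label{c.quarter}
For every countable group $\Gamma$,
\[
\sup_{X\preceq Y}\ \inf\ \P\bigl(X(o)>Y(o)\bigr)=
\begin{cases}
0&\text{if $\Gamma$ is amenable,}\\
1/4&\text{otherwise.}
\end{cases}
\]
Here the supremum is over ordered pairs of invariant $\{0,1\}$-labelings, and
the infimum is over their invariant couplings.
\end{Corollary}

Without the order constraint, the existence of systems disjoint from a given
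ergodic one is a theorem of del Junco \cite{dJ} for $\Z$, extended to amenable
groups by Glasner and Weiss \cite{GW}.

It is easier to work first with a larger label set. Put $\N=\{0,1,\dots\}$ and
$\Omega=\{-1,1\}^{\Gamma\times\N}$, so that every vertex carries a sequence of
bits. We call $(v,i)\in\Gamma\times\N$ a \emph{site} in \emph{layer} $i$. Fix
$0<\delta<1$ and put $\delta_i=2^{-i}\delta$. The law of a random
$\omega\in\Omega$ is \emph{nearly fair} if, for every $\sigma\in\Omega$, the
set $\{x:\omega(x)=\sigma(x)\}$ is stochastically dominated by the random set
that contains each site $(v,i)$ independently with probability
$(1+\delta_i)/2$. Let $\cN$ be the set of invariant nearly fair laws.

\begin{Lemma}\label{l.main}
For $\Gamma$ and $X$ as in Theorem~\ref{t.main} and every $0<\delta<1$, the set
$\cN$ contains a mixing law that is disjoint from $X$.
\end{Lemma}

The idea comes from the $d$-regular tree. Consider the symmetric $\pm1$-valued
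Markov chain $Y$ on it, with a small correlation $\eps$ along the edges. If we
sample it outward from a root, each new bit is almost fair. This noninvariant
step is a version of Lalley's fixed-end trick, described in \cite{Mes}. On the
other hand, if $\eps^2d$ is large, then $Y(v)$ is close to
$(\eps d)^{-1}\sum_{u\sim v}Y(u)$, as in the Kesten--Stigum reconstruction
bound \cite{KS}. In an invariant coupling with $X$, mass transport moves this
average from $Y$ to $X$, where the law of large numbers applies. Hence $X(v)$
and $Y(v)$ are almost uncorrelated.

Three things must be added. A general group contains no such tree, so we use a
random substitute, and $X$ might be correlated with it; Section~\ref{s.stars}
limits this by building each star from very few random bits. Next, every local
function of $Y$ has to be treated like $Y(v)$, which is done in
Sections~\ref{s.glue} and~\ref{s.random}. Finally, $Y$ retains some information
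about the bits that built the stars. In Section~\ref{s.tower} we deal with this
by producing those bits with the same construction, and so on indefinitely.

We use the following conventions. The uniform product measure on $\Omega$ is
$\pi$. For a set $B$ of sites, $\cF(B)$ is the $\sigma$-field generated by the
bits in $B$. A function is \emph{local} if it depends on finitely many bits,
and $\nu f$ means $\int f\,d\nu$. By Strassen's theorem \cite{Str}, domination
can be tested on increasing local functions. Hence mixtures and weak limits of
nearly fair laws are nearly fair, and $\cN$ is compact. Two invariant couplings
with a common marginal can be glued conditionally independently over that
marginal, and the resulting triple is invariant. From now on $\Gamma$ is
nonamenable and $X$ is fixed.

\section{The mass-transport principle and stars}\label{s.stars}

Suppose that each $u\in\Gamma$ sends a random amount $M(u,v)$ to each
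$v\in\Gamma$, and that $\E M(\gamma u,\gamma v)$ does not depend on $\gamma$.
Our amounts may be negative, but they will be bounded and will vanish unless
$u^{-1}v$ lies in a fixed finite set. Summing the identity
$\E M(v,o)=\E M(o,v^{-1})$ gives the mass-transport principle \cite{BLPS}:
\begin{equation}\label{e.mtp}
\E\sum_{v}M(v,o)=\E\sum_{v}M(o,v).
\end{equation}

For a probability measure $\mu$ on $\Gamma$, let $\rho(\mu)$ be the norm of the
matrix $(\mu(u^{-1}v))_{u,v}$ on $\ell^2(\Gamma)$. Kesten's theorem \cite{Kes}
says that $\rho(\mu)<1$ if $\mu$ is symmetric and its support generates a
nonamenable subgroup.

Fix a countable algebra generating the Borel sets of $\Lambda^\Gamma$. Let
$\cH$ be the countable set of functions
$h(x)=\mathbf 1_A(x)-\mathbf 1_A(\gamma x)$, with $A$ in this algebra and
$\gamma\in\Gamma$. These functions are bounded by $1$ and have mean zero under
the law of $X$. An $L^2$ function orthogonal to all of them is invariant.

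The next lemma provides stars with so few possible shapes that $X$ obeys a law
of large numbers on all of them at once. It uses the standard construction of
pairwise independent variables from a random line (see \cite{CG}).

\begin{Lemma}\label{l.stars}
Let $h\in\cH$ and $0<\eta<1$. There are a finitely supported probability
measure $\mu$ on $\Gamma$, integers $b\ge1$ and $D\ge\eta^{-2}$, and maps
$s_1,\dots,s_D\colon\{-1,1\}^b\to\Gamma$ such that:
\begin{enumerate}
\item[\rm(a)] for uniform $z$, the elements $s_j(z)$ are pairwise independent
with law $\mu$;
\item[\rm(b)] $D\rho(\mu)\le\eta$;
\item[\rm(c)] $\E\max_z\bigl|\sum_{j=1}^Dh(s_j(z)^{-1}X)\bigr|\le\eta D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a finitely generated nonamenable subgroup $\Gamma'$ that contains the
element $\gamma$ used to define $h$. Make a list of length $2^a$, $a\ge2$, from
a finite symmetric generating set of $\Gamma'$ and at least $2^{a-1}$ copies of
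$o$. Let $\mu_0$ be the law of a uniform entry, so that $\rho(\mu_0)<1$. The
operator $Tg(x)=\sum_s\mu_0(s)g(s^{-1}x)$ is a positive semidefinite
contraction on $L^2$ of the law of $X$. Its fixed vectors are the
$\Gamma'$-invariant functions, and $h$ is orthogonal to them. Therefore
$\|T^\ell h\|_2\to0$.

Take $\mu=\mu_0^{*\ell}$, $D=\ell^2$ and $b=2a\ell$. For large $\ell$ we have
$D\ge\eta^{-2}$ and (b). Let $\mathbb F$ be the field with $2^{a\ell}$
elements, and let $\psi\colon\mathbb F\to\Gamma$ send the uniform measure to
$\mu$. Identify $\{-1,1\}^b$ with $\mathbb F^2$, fix distinct
$\xi_1,\dots,\xi_D\in\mathbb F$, and put
\[
s_j(\alpha,\beta)=\psi(\alpha+\beta\xi_j+\zeta_j).
\]
Then (a) holds for every choice of $\zeta_1,\dots,\zeta_D\in\mathbb F$.

Now choose the $\zeta_j$ independently and uniformly. For fixed $z$ and $x$,
the variables $h(s_j(z)^{-1}x)$ are i.i.d.\ in $[-1,1]$ with mean $T^\ell h(x)$.
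By Hoeffding's inequality \cite{Hoe}, their average differs from this mean by
more than $\eta/2$ with probability at most $2e^{-D\eta^2/8}$. By a union bound
over $z$, the average over $\zeta$ of the left side of (c) is at most
\[
D\bigl(\|T^\ell h\|_2+\eta/2+2^{2a\ell+1}e^{-\ell^2\eta^2/8}\bigr).
\]
For large $\ell$ this is at most $\eta D$, so some choice of $\zeta$ satisfies
(c).
\end{proof}

\section{The gluing trick}\label{s.glue}

In this section we replace the Markov chain on a tree by a kind of Riesz
product, in which bits are correlated with local functions of other bits. The
pattern of interactions is deterministic for now. Put $\eps_n=2^{-n-1}\delta$.

A \emph{link} $e$ of \emph{stage} $n\ge1$ has a \emph{tip} $t_e$, which is a
site in layer $n$; a \emph{window} $W_e$, which is a finite nonempty set of
sites in layers below $n$; and an $\cF(W_e)$-measurable function
$f_e\colon\Omega\to[0,1]$. The sets $\{t_e\}$ and $W_e$ are the two
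\emph{sides} of $e$.

Given a countable indexed family of links, a \emph{walk} is a sequence
$x_0,e_1,x_1,\dots,e_k,x_k$, $k\ge0$, in which the sites $x_{j-1}$ and $x_j$
lie on opposite sides of $e_j$. It is a \emph{path} if no site or link is
repeated. It is a \emph{cycle} if $k\ge1$, $x_0=x_k$, and there is no other
repetition. The stage of a walk is the largest stage of its links, or $0$ if
$k=0$.

\begin{Definition}
A family of links is \emph{tree-like} if:
\begin{enumerate}
\item[(T1)] it has no cycles;
\item[(T2)] for every link $e$, each path with both endpoints in $W_e$ has
smaller stage than $e$;
\item[(T3)] there are only finitely many paths between any two sites.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{p.glue}
To every tree-like family one can assign, equivariantly under $\Gamma$, a
nearly fair law $\nu$ with the following properties.
\begin{enumerate}
\item[\rm(a)] If no path goes from the finite set $B$ to the finite set $B'$,
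then $\cF(B)$ and $\cF(B')$ are independent.
\item[\rm(b)] If no path of positive length has both endpoints in the finite
set $B$, then $\nu=\pi$ on $\cF(B)$.
\item[\rm(c)] Let $e_1,\dots,e_d$ be distinct links of stage $n$ with the same
window $W$ and the same function $f$. Then their tips are distinct. Given
$\cF(W)$, the bits at these tips are independent, each with mean
$\eps_n(f-\nu f)$.
\end{enumerate}
\end{Proposition}

Fix a tree-like family. We need three combinatorial lemmas. For $n\ge1$, call a
walk of stage at most $n$ \emph{$n$-reduced} if the pieces left after deleting
its steps of stage $n$ are paths, and each step of stage $n$ uses a different
link from the next step of stage $n$. Subwalks of such a walk are again
$n$-reduced.

\begin{Lemma}\label{l.reduced}
Every $n$-reduced walk is a path.
\end{Lemma}

\begin{proof}
Suppose not, and let $x_0,e_1,\dots,e_k,x_k$ be a shortest subwalk that is not
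a path. Then $k\ge2$, the subwalk has a step of stage $n$, and its only
possible repetitions are $x_0=x_k$ and $e_1=e_k$. By (T1) we must have
$e_1=e_k$; call this link $e$. Adjacent steps of an $n$-reduced walk use
different links, so $k\ge3$. Since
$t_e\in\{x_0,x_1\}\cap\{x_{k-1},x_k\}$, it follows that $x_0=x_k=t_e$.

Thus $x_1,\dots,x_{k-1}$ is a path with both endpoints in $W_e$. It contains a
step of stage $n$. This is clear if $e$ has stage less than $n$. If $e$ has
stage $n$, then two uses of $e$ must be separated by another step of stage $n$.
In both cases we contradict (T2).
\end{proof}

Say that two sets of sites are \emph{$n$-joined} if a path of stage at most
$n$, possibly of length zero, goes from one to the other. For finite $B$ and
$n\ge1$, let $L_n(B)$ be the set of links of stage $n$ that lie on a path of
stage $n$ with both endpoints in $B$. By (T3) this set is finite, and it is
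empty for large $n$. With $n$ understood, let $B^+$ be the union of $B$ and the
sides of all links in $L_n(B)$. Define
\[
H_0(B)=B,\qquad H_n(B)=H_{n-1}(B^+).
\]
The set $H_n(B)$ is finite, contains $B$, and increases with $B$. Also
$H_n(\varnothing)=\varnothing$.

\begin{Lemma}\label{l.hull}
A set that is $n$-joined to $H_n(B)$ is $n$-joined to $B$.
\end{Lemma}

\begin{proof}
We use induction, the case $n=0$ being trivial. Take a path of stage at most
$n$ from $H_n(B)$ to a site $x'$. Consider its part before the first step of
stage $n$, or all of it if there is no such step. By induction, this part can
be replaced by a path of stage less than $n$ that starts in $B^+$. By
Lemma~\ref{l.reduced} the result is a path $\tau$ from some $x\in B^+$ to $x'$.

If $x\in B$, we are done. Otherwise $x$ lies on a side of some $e\in L_n(B)$.
If $\tau$ uses $e$, discard its initial part up to and including that step. So
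we may assume that $\tau$ avoids the link $e$ and starts at a site $x$ on a
side $A$ of $e$. Take a path of stage $n$ from $B$ to $B$ through $e$, oriented
so that it crosses $e$ toward $A$. Follow it until it is about to cross $e$,
cross $e$ to the site $x$, and continue along $\tau$. This walk from $B$ to
$x'$ is $n$-reduced, so it is a path.
\end{proof}

\begin{Lemma}\label{l.free}
Let $B$ be finite, and let $L\supsetneq L_n(B)$ be a finite set of links of
stage $n$. Then some $e\in L\setminus L_n(B)$ has a side that is not
$(n-1)$-joined to $B$, to the other side of $e$, or to a side of another link
in $L$.
\end{Lemma}

\begin{proof}
Call such a side \emph{free}. A link in $L_n(B)$ has no free side, as we see by
following a path from $B$ to $B$ through it. So it suffices to find a free side
of any link in $L$. Suppose there is none. The two sides of a link of stage $n$
are never $(n-1)$-joined, because links of lower stage do not meet layer $n$.
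Hence for each side of each link in $L$ we can choose a path of stage less than
$n$ from that side to $B$, or to a side of another link in $L$.

Take $e\in L\setminus L_n(B)$, and connect the two paths chosen for its sides
by a step across $e$. Extend this walk at both ends as follows. On reaching $B$
at the end of a chosen path, stop. On reaching a side of another link, cross
that link and follow the path chosen for its opposite side. The walk stays
$n$-reduced, so it never repeats a link. As $L$ is finite, both ends stop in
$B$. Thus $e\in L_n(B)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.glue}]
We construct laws $\nu_0=\pi,\nu_1,\nu_2,\dots$. Given $\nu_{n-1}$, a link $e$
of stage $n$ and a finite set $L$ of such links, put
\[
\phi_e(y)=y(t_e)\bigl(f_e(y)-\nu_{n-1}f_e\bigr),\qquad
R_L=\prod_{e\in L}(1+\eps_n\phi_e).
\]
Since $|\phi_e|\le1$, we have $R_L>0$. We show by induction that there are laws
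$\nu_n$ satisfying, for $n\ge1$,
\begin{equation}\label{e.def}
\nu_n=R_{L_n(B)}\,\nu_{n-1}\quad\text{on }\cF(H_n(B))
\quad\text{for every finite }B,
\end{equation}
and having the following two properties.
\begin{enumerate}
\item[(i)] Finite sets that are not $n$-joined carry independent
$\sigma$-fields. The bits in layers above $n$ are i.i.d.\ fair and independent
of the remaining bits.
\item[(ii)] For finite $B\subset B'$, the sites of $H_n(B')\setminus H_n(B)$
can be ordered so that the following holds. Given the bits in $H_n(B)$ and at
the earlier sites, the odds of $+1$ against $-1$ at a site in layer $i$ lie
between $1/\theta_{i,n}$ and $\theta_{i,n}$, where
\[
\theta_{i,n}=\prod_{\max(i,1)\le m\le n}\frac{1+\eps_m}{1-\eps_m}.
\]
\end{enumerate}
Both properties hold for $n=0$. Let $n\ge1$. Suppose that a finite set $C$
contains one side of a link $e$ of stage $n$, and is not $(n-1)$-joined to its
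other side $A$. By Lemma~\ref{l.hull} and (i), $\cF(A)$ is independent of
$\cF(H_{n-1}(C))$ under $\nu_{n-1}$. Both factors of $\phi_e$ have mean zero
under $\nu_{n-1}$, so
\begin{equation}\label{e.zero}
\E_{\nu_{n-1}}\bigl[\phi_e\mid\cF(H_{n-1}(C))\bigr]=0.
\end{equation}

\emph{Existence of $\nu_n$.} Let $L\supsetneq L_n(B)$, and take $e$ and its
free side from Lemma~\ref{l.free}. Let $C$ be the union of $B$, the other side
of $e$, and the sides of the other links in $L$. Then $C\supset B^+$, so
$H_{n-1}(C)\supset H_n(B)$. By \eqref{e.zero}, the measures $R_L\nu_{n-1}$ and
$R_{L\setminus\{e\}}\nu_{n-1}$ agree on $\cF(H_n(B))$. Repeating this, we can
reduce $L$ to $L_n(B)$. Hence the prescriptions \eqref{e.def} are consistent,
and the case $B=\varnothing$ shows that they have total mass one. They
therefore define a law $\nu_n$.

\emph{Property} (i). Suppose $B$ and $B'$ are not $n$-joined. By two
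applications of Lemma~\ref{l.hull}, neither are $B^+$ and $(B')^+$. These sets
are thus disjoint, and their bits are independent under $\nu_{n-1}$. Moreover,
$L_n(B\cup B')$ is the disjoint union of $L_n(B)$ and $L_n(B')$. So the density
in \eqref{e.def} for $B\cup B'$ factors, which proves the first assertion. The
second holds because $R_L$ involves no layer above $n$.

\emph{Property} (ii). Using Lemma~\ref{l.free} repeatedly, list
$L_n(B')\setminus L_n(B)$ as $e_1,\dots,e_k$ so that $e_j$ has a free side with
respect to $B$ and $L_n(B)\cup\{e_1,\dots,e_j\}$. Put
\[
C_0=B^+,\qquad C_j=C_{j-1}\cup\{t_{e_j}\}\cup W_{e_j}\quad(1\le j\le k),
\qquad C_{k+1}=(B')^+.
\]
By \eqref{e.zero}, $\phi_{e_j}$ has conditional mean zero under $\nu_{n-1}$,
given $\cF(H_{n-1}(C_{j-1}))$. Apply (ii) for $\nu_{n-1}$ to each pair
$C_{j-1}\subset C_j$, and concatenate the orders. This orders
$H_n(B')\setminus H_n(B)$.

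Let $x\in H_{n-1}(C_j)\setminus H_{n-1}(C_{j-1})$, and let $U$ consist of
$H_n(B)$ and the sites before $x$. On $\cF(U\cup\{x\})$, the density of $\nu_n$
with respect to $\nu_{n-1}$ is the conditional expectation of
$R_{L_n(B)}\prod_{l=1}^k(1+\eps_n\phi_{e_l})$. The factors with $l>j$ integrate
to one, starting from the last. The factors with $l<j$, and $R_{L_n(B)}$, are
$\cF(U)$-measurable. Thus the density is an $\cF(U)$-measurable function times
a function with values in $[1-\eps_n,1+\eps_n]$. Passing from $\nu_{n-1}$ to
$\nu_n$ therefore changes the conditional odds at $x$ by a factor of at most
$(1+\eps_n)/(1-\eps_n)$, in either direction. This proves (ii) in layers
$i\le n$. In higher layers the odds equal $1$, by (i). The induction is
complete.

\emph{The limit.} For each finite $B$, the restriction of $\nu_n$ to $\cF(B)$
is eventually constant, since $L_n(B)$ is eventually empty. Let $\nu$ be the
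limit law. It is determined by \eqref{e.def}, so it depends equivariantly on
the family, and (b) holds. Part (a) follows from (i).

The function $\log\frac{1+t}{1-t}$ is superadditive on $[0,1)$ and
$\sum_{m\ge i}\eps_m=\delta_i$. Hence
$\theta_{i,n}\le(1+\delta_i)/(1-\delta_i)$. By (ii) with $B=\varnothing$, we
can sample the bits of $H_n(B')$ one at a time, and at a site in layer $i$ each
value has conditional probability at most $(1+\delta_i)/2$. So $\nu_n$ is
nearly fair, and hence so is $\nu$.

It remains to prove (c). Two of the links with the same tip would form a cycle,
so the tips are distinct. Let $B=W\cup\{t_{e_1},\dots,t_{e_d}\}$, and consider
a path of positive length that meets $B$ exactly in its endpoints. If it uses
some $e_j$, it consists of that single step. Otherwise neither endpoint is a
tip $t_{e_j}$, since one or two of the $e_j$ would then close it into a cycle.
So both endpoints are in $W$, and its stage is less than $n$ by (T2). Cutting
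arbitrary paths at their visits to $B$, we obtain $L_n(B)=\{e_1,\dots,e_d\}$
and $L_m(B)=\varnothing$ for $m>n$. Consequently
\[
\nu=\prod_{j=1}^d\bigl(1+\eps_n\,y(t_{e_j})(f(y)-\nu_{n-1}f)\bigr)\,\nu_{n-1}
\quad\text{on }\cF(B).
\]
Under $\nu_{n-1}$ the bits at the tips are i.i.d.\ fair and independent of
$\cF(W)$. Summing over them gives $\nu f=\nu_{n-1}f$, and (c) follows.
\end{proof}

\section{Random links}\label{s.random}

We now let a configuration $\omega\in\Omega$ choose a tree-like family.
Random forests were used in place of free subgroups by Gaboriau and Lyons
\cite{GL}. As in the work of Pak and Smirnova-Nagnibeda \cite{PSN}, we make
cycles rare by making the spectral radius small.

For bounded Borel $f$ on $\Omega$, put $\|f\|_*=\sup_{\lambda\in\cN}\lambda|f|$.
Call $f$ \emph{quasi-local} if it is a limit of local functions in this
seminorm. For such $f$, the map $\lambda\mapsto\lambda f$ is continuous on
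$\cN$. A Markov kernel $P$ on $\Omega$ acts on functions and laws by
$Pf(\omega)=\int f(y)P(\omega,dy)$ and $(\lambda P)f=\lambda(Pf)$. If $P$ is
equivariant and every $P(\omega,\cdot)$ is nearly fair, then
$\cN P\subset\cN$, and so $\|Pf\|_*\le\|f\|_*$.

\begin{Proposition}\label{p.kernel}
For every finite $F\subset\Gamma$ there is an equivariant Markov kernel $P$ on
$\Omega$, with every $P(\omega,\cdot)$ nearly fair, that has the following
properties.
\begin{enumerate}
\item[\rm(P1)] If $f$ is local and $\cF(F\times\N)$-measurable, then $Pf$ is
the constant $\pi f$.
\item[\rm(P2)] If $f$ is quasi-local, then so is $Pf$.
\item[\rm(P3)] For $\lambda\in\cN$ and bounded Borel $f,g$, as
$\gamma\to\infty$,
\[
(\lambda P)\bigl(f\cdot(g\circ\gamma)\bigr)
-\lambda\bigl(Pf\cdot((Pg)\circ\gamma)\bigr)\to0.
\]
\item[\rm(P4)] Let $(X,\omega,Z)$ be any invariant triple in which the law of
$\omega$ belongs to $\cN$ and the law of $Z$ given $\omega$ is
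$P(\omega,\cdot)$. Then for all $h\in\cH$ and bounded Borel $f$,
\[
\E[h(X)f(Z)]=\E[h(X)Pf(\omega)].
\]
\end{enumerate}
\end{Proposition}

Note that (P4) assumes nothing about the law of $Z$ given both $\omega$ and
$X$.

\begin{proof}
\emph{The links.} Choose finite sets $F_1\subset F_2\subset\cdots$ with union
$\Gamma$ and $F\cup\{o\}\subset F_1$, and put $Q_n=F_n^{-1}F_n$. Choose
$h_n\in\cH$ and cylinder indicators $f_n$ depending only on
$F_n\times\{0,\dots,n-1\}$. Do this so that every pair consisting of a cylinder
indicator and an element of $\cH$ occurs as $(f_n,h_n)$ infinitely often. Take
$\eta_n>0$ so small that, with $\kappa_n=6n|F_n|\eta_n$,
\begin{equation}\label{e.eta}
\eta_n\le2^{-n}\eps_n,\qquad 4(n+1)^2|Q_n|\kappa_n\le2^{-n}.
\end{equation}
Lemma~\ref{l.stars}, applied to $h_n$ and $\eta_n$, gives $\mu_n$, $b_n$, $D_n$
and maps $s_{n,j}$.

Choose pairwise disjoint sets $I_n\subset\{n,n+1,\dots\}$ with $|I_n|=b_n$. The
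\emph{seed} $z_n(u)\in\{-1,1\}^{b_n}$ is the restriction of $\omega$ to
$\{u\}\times I_n$. Put
\[
c_n=\prod_{i\in I_n}(1+\delta_i),\qquad\text{so that}\qquad
1\le c_n\le\exp(2^{1-n})<3.
\]
By near fairness, if $\lambda\in\cN$ and an event $E$ depends only on the seeds
$z_{n_1}(u_1),\dots,z_{n_k}(u_k)$, then
\begin{equation}\label{e.seed}
\lambda(E)\le c_{n_1}\cdots c_{n_k}\,\pi(E).
\end{equation}

For $n\ge1$, $u\in\Gamma$ and $1\le j\le D_n$, define a link of stage $n$ with
\emph{name} $(n,u,j)$. Its tip is $(u,n)$ and its \emph{anchor} is
$v=us_{n,j}(z_n(u))$. Its window is $vF_n\times\{0,\dots,n-1\}$ and its
function is $y\mapsto f_n(v^{-1}y)$. We shall delete some of these links to
obtain a tree-like family.

\emph{Counting paths.} A \emph{route} is a deterministic sequence
$x_0,e_1,\dots,e_k,x_k$ of sites and names, with no repetition except possibly
$x_0=x_k$, in which each step goes between the tip of the named link and a site
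in a lower layer. The route is \emph{open} for $\omega$ if it is a walk, that
is, if each of these lower sites belongs to the corresponding window. Its
\emph{weight} is $3^k$ times the $\pi$-probability that it is open. By
\eqref{e.seed}, the weight bounds the probability of being open under every
$\lambda\in\cN$.

Every site belongs to at most two steps of a route, so every seed governs at
most two steps. By Lemma~\ref{l.stars}(a), the steps are therefore open
independently under $\pi$. Let $K_n$ be the symmetric matrix, indexed by sites,
whose only nonzero entries are
\[
K_n\bigl((u,n),(w,i)\bigr)=K_n\bigl((w,i),(u,n)\bigr)
=3D_n\sum_{c\in F_n}\mu_n(u^{-1}wc^{-1}),\qquad i<n.
\]
This is the total weight of the one-step routes from one of these sites to the
other. The matrix $K_n$ is a sum of $2n|F_n|$ matrices of norm
$3D_n\rho(\mu_n)$ on $\ell^2(\Gamma\times\N)$, so $\|K_n\|\le\kappa_n$. Thus
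$K=\sum_nK_n$ has norm at most $1/2$, and $G=\sum_{k\ge0}K^k$ is a bounded
operator. We conclude that
\begin{equation}\label{e.green}
\text{the routes from $x$ to $x'$ have total weight at most }G(x,x')<\infty.
\end{equation}

Call a route of stage $n\ge1$ \emph{returning} if its endpoints $(a,i)$ and
$(a',i')$ satisfy $a^{-1}a'\in Q_n$. This property is preserved by reversal. A
\emph{witness} for the site $t=(u,n)$ is a returning route of stage $n$ that
leaves $t$ along a link with tip $t$. The total weight of the witnesses for $t$
is at most
\begin{equation}\label{e.witness}
\sum_{j,k\ge0}\ \sum_{i,i'\le n}\ \sum_{c\in Q_n}\ \sum_{a\in\Gamma}
K^j\bigl((a,i),t\bigr)\,(K_nK^k)\bigl(t,(ac,i')\bigr)
\le4(n+1)^2|Q_n|\kappa_n\le2^{-n}.
\end{equation}
Here the sum over $a$ was bounded by $2^{-j-k}\kappa_n$ using the
Cauchy--Schwarz inequality.

\emph{The kernel and} (P1). Delete every link whose tip has an open witness,
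and call the other links \emph{retained}. No path or cycle of retained links is
returning. This gives (T1), since $o\in Q_n$. It gives (T2), since
$Q_m\subset Q_n$ for $m\le n$. It also shows that no path of positive length
made of retained links has both endpoints in $F\times\N$.

Let $\Omega_0$ be the invariant Borel set of those $\omega$ for which only
finitely many routes between any two sites are open. By \eqref{e.green},
$\lambda(\Omega_0)=1$ for all $\lambda\in\cN$. For $\omega\in\Omega_0$ the
retained links form a tree-like family, and we let $P(\omega,\cdot)$ be the law
constructed in Proposition~\ref{p.glue}. For other $\omega$, let
$P(\omega,\cdot)=\pi$. The sets $L_n(B)$ of the retained family are Borel
functions of $\omega\in\Omega_0$, so induction in \eqref{e.def} shows that $P$
is Borel. It is equivariant by construction, and (P1) follows from
Proposition~\ref{p.glue}(b).

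\emph{Proof of} (P2). As $P$ is a contraction for $\|\cdot\|_*$, we may assume
that $f$ is local. Let $\eta>0$. Consider the following countably many classes
of routes: for each pair of sites, the routes between them, and for each tip,
its witnesses. Each class has finite total weight. Select finitely many routes
from each class so that the weights of the unselected routes, summed over all
classes, total less than $\eta$. Let $\Omega'$ be the set of $\omega$ for which
no class has an open unselected route. Then $\Omega'$ is compact,
$\Omega'\subset\Omega_0$, and $\lambda(\Omega')\ge1-\eta$ for all
$\lambda\in\cN$.

On $\Omega'$, finitely many bits determine the anchor of a given link and
whether it is retained. Hence each $L_n(B)$ is a locally constant function on
$\Omega'$. It is empty on all of $\Omega'$ once $n$ exceeds a bound depending
on $B$. By induction in \eqref{e.def}, $\nu_ng$ is locally constant on
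$\Omega'$ for every $n$ and every local $g$. So $Pf$ is locally constant on
$\Omega'$. By compactness it agrees there with a local function $g$ such that
$\|g\|_\infty\le\|f\|_\infty$. Then $\|Pf-g\|_*\le2\eta\|f\|_\infty$.

\emph{Proof of} (P3). First let $f$ and $g$ depend on finite sets $B$ and $B'$.
By Proposition~\ref{p.glue}(a) and equivariance,
$P(f\cdot(g\circ\gamma))=Pf\cdot((Pg)\circ\gamma)$ unless some route from $B$
to $\gamma^{-1}B'$ is open. This has probability at most
$\sum_{x\in B,\,x'\in B'}G(x,\gamma^{-1}x')$, which tends to zero because the
rows of $G$ are square summable. For general $f$ and $g$, approximate them in
$L^1(\lambda P)$ by local functions with the same bounds. By invariance, the
resulting errors are small uniformly in $\gamma$.

\emph{Proof of} (P4). By linearity and approximation we may assume that $f$ is
a cylinder indicator. Let $n\to\infty$ along the indices with
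$(f_n,h_n)=(f,h)$. Let $d_n$ be the number of retained links of stage $n$ with
anchor $o$, and let $\Sigma_n$ be the sum of the bits of $Z$ at their tips.

The $D_n$ links with tip $(o,n)$ are either all retained or all deleted. By
\eqref{e.mtp} and \eqref{e.witness},
\[
(1-2^{-n})D_n\le\E d_n\le D_n.
\]
The links counted by $d_n$ have distinct tips, so they use distinct seeds. By
\eqref{e.seed},
\[
\E[d_n(d_n-1)]\le c_n^2\Bigl(D_n\sum_u\mu_n(u^{-1})\Bigr)^2=c_n^2D_n^2.
\]
Since $c_n\to1$ and $D_n\to\infty$, it follows that $d_n/D_n\to1$ in $L^2$.

Put $\bar f=f(Z)-Pf(\omega)$. Condition on $\omega$ and on the bits of $Z$ in
$F_n\times\{0,\dots,n-1\}$. By Proposition~\ref{p.glue}(c), $\Sigma_n$ then has
mean $\eps_nd_n\bar f$ and variance at most $d_n$. Therefore
$\E|\Sigma_n-\eps_nd_n\bar f|\le\sqrt{D_n}\le\eta_nD_n$, and \eqref{e.eta}
gives
\begin{equation}\label{e.reconstruct}
\frac{\Sigma_n}{\eps_nD_n}\to\bar f\quad\text{in }L^1.
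\end{equation}

Now define a mass transport. For each retained link with tip $(u,n)$ and anchor
$v$, let $u$ send the amount $Z(u,n)h(v^{-1}X)$ to $v$. The triple
$(X,\omega,Z)$ is invariant, so \eqref{e.mtp} applies. The identity receives
$h(X)\Sigma_n$. It sends either nothing or
\[
Z(o,n)\sum_{j=1}^{D_n}h\bigl(s_{n,j}(z_n(o))^{-1}X\bigr).
\]
However the seed and the sign are coupled with $X$, Lemma~\ref{l.stars}(c)
bounds the expected absolute value of this amount by $\eta_nD_n$. Hence
\[
\biggl|\E\Bigl[h(X)\frac{\Sigma_n}{\eps_nD_n}\Bigr]\biggr|
\le\frac{\eta_n}{\eps_n}\le2^{-n}.
\]
Together with \eqref{e.reconstruct}, this gives $\E[h(X)\bar f]=0$.
\end{proof}

\section{Sequence valued labels on $\Gamma$}\label{s.tower}

By (P4), a correlation between $X$ and the output of $P$ must already be
present in the input. We compose infinitely many kernels so that no such
correlation survives.

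\begin{proof}[Proof of Lemma~\ref{l.main}]
List the cylinder indicators as $g_0,g_1,\dots$. We choose kernels
$P_0,P_1,\dots$ from Proposition~\ref{p.kernel}, and write $g_j^{(0)}=g_j$ and
$g_j^{(k+1)}=P_kg_j^{(k)}$. These functions take values in $[0,1]$, and they
are quasi-local by (P2).

Suppose that $P_0,\dots,P_{k-1}$ have been chosen. For each $j\le k$, take a
local function within $2^{-k}$ of $g_j^{(k)}$ in $\|\cdot\|_*$. Choose a finite
$F$ such that these local functions depend only on $F\times\N$, and let $P_k$
be the kernel for this $F$. By (P1) and the contraction property, there are
constants $a_{j,k}$ with
\begin{equation}\label{e.flat}
\|g_j^{(k+1)}-a_{j,k}\|_*\le2^{-k}\qquad(j\le k).
\end{equation}

By compactness of $\cN$, there is a sequence of integers $m\to\infty$ along
which $\pi P_mP_{m-1}\cdots P_k$ converges for every $k$. Call the limit
$\lambda_k\in\cN$. The map $\lambda\mapsto\lambda P_k$ is continuous on $\cN$
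by (P2), so
\[
\lambda_k=\lambda_{k+1}P_k.
\]
We claim that $\lambda_0$ is the required law.

Since $\lambda_0g_j=\lambda_{k+1}g_j^{(k+1)}$, it follows from \eqref{e.flat}
that $g_j^{(k+1)}$ is within $2^{1-k}$ of the constant $\lambda_0g_j$ in
$L^1(\lambda_{k+1})$. Applying (P3) to $P_0,\dots,P_k$ in turn, we get, for all
$k\ge\max(i,j)$,
\[
\limsup_{\gamma\to\infty}
\bigl|\lambda_0\bigl(g_i\cdot(g_j\circ\gamma)\bigr)
-(\lambda_0g_i)(\lambda_0g_j)\bigr|\le2^{2-k}.
\]
Thus $\lambda_0$ is mixing.

Now let $(X,Z_0)$ be an invariant coupling in which $Z_0$ has law $\lambda_0$.
Given an invariant pair $(X,Z_k)$ with $Z_k$ of law $\lambda_k$, glue it over
$Z_k$ to the invariant law $\lambda_{k+1}(d\omega)P_k(\omega,dz)$. This
produces an invariant triple $(X,Z_{k+1},Z_k)$ to which (P4) applies.
Inductively, for all $h\in\cH$,
\[
\E[h(X)g_j(Z_0)]=\E\bigl[h(X)g_j^{(k+1)}(Z_{k+1})\bigr].
\]
As $\E h(X)=0$ and $|h|\le1$, the right side is at most $2^{-k}$ in absolute
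value for $k\ge j$, by \eqref{e.flat}. So the left side is zero.

Write $\E[g_j(Z_0)\mid X]=\psi(X)$. We have shown that $\psi$ is orthogonal to
$\cH$, so it is invariant. Since the coupling is invariant and $Z_0$ is mixing,
\[
\E[\psi(X)^2]=\E[\psi(X)g_j(Z_0)]
=\E\bigl[\E[\psi(X)\mid Z_0]\,g_j(\gamma Z_0)\bigr]
\longrightarrow(\E\psi(X))^2
\]
as $\gamma\to\infty$. Hence $\psi(X)$ is constant. This holds for every
cylinder indicator $g_j$, so $X$ and $Z_0$ are independent.
\end{proof}

\section{The $\{0,1\}$-labels on $\Gamma$}\label{s.final}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Choose a dyadic rational $r=m/2^k$ in $(p,q)$. Let
$\varphi\colon\{-1,1\}^k\to\{0,1\}$ be the indicator of the $m$
lexicographically largest strings. It is increasing, and its mean under the
uniform measure is $r$. Take $0<\delta<\min(r-p,q-r)$, let $Z$ have the law
given by Lemma~\ref{l.main}, and put
\[
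Y(v)=\varphi\bigl(Z(v,0),\dots,Z(v,k-1)\bigr).
\]
Then $Y$ is invariant and mixing. Every invariant coupling of $X$ and $Y$
extends by gluing to one of $X$ and $Z$, so it is independent.

Apply the definition of near fairness with $\sigma\equiv-1$ and with
$\sigma\equiv1$. It shows that $Z$ lies stochastically between the two product
measures under which a bit in layer $i$ equals $1$ with probability
$(1-\delta_i)/2$ and $(1+\delta_i)/2$, respectively. Applying $\varphi$ at
every vertex turns these into Bernoulli percolations whose densities differ
from $r$ by at most $\sum_i\delta_i/2=\delta$. Since $\varphi$ is increasing,
$\Ber(p)\preceq Y\preceq\Ber(q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.quarter}]
The amenable case follows by averaging, as recalled in the Introduction. If
$X\preceq Y$ have densities $p\le r$, the independent coupling gives
$\P(X(o)>Y(o))=p(1-r)\le1/4$. On a nonamenable group, apply
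Theorem~\ref{t.main} with $p=1/2$ and $X=\Ber(1/2)$. Every invariant coupling
then has $\P(X(o)>Y(o))\ge(1-q)/2$, and we let $q$ decrease to $1/2$.
\end{proof}

Because $X$ is arbitrary in Theorem~\ref{t.main}, the theorem can be iterated.

\begin{Corollary}
Every countable nonamenable group carries nonconstant mixing invariant
$\{0,1\}$-labelings $Y_t$, $t\in\mathbb Q$, such that $Y_s\preceq Y_t$ for
$s<t$, while in every invariant coupling of the whole family the $Y_t$ are
jointly independent.
\end{Corollary}

\begin{proof}
Take disjoint intervals $[p_t,q_t]\subset(0,1)$ of positive length, ordered
like the rationals. Enumerate $\mathbb Q$, and choose each $Y_t$ between
$\Ber(p_t)$ and $\Ber(q_t)$ and disjoint from the independent coupling of the
labelings chosen before it. By induction, the first $n$ labelings are jointly
independent in every invariant coupling.
\end{proof}

Mester's processes are finitely dependent, and they can be modified to have
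uniform finite energy \cite{Mes}. Neither property is compatible with our
conclusion when $X=\Ber(p)$. To see this, use Kieffer's random past \cite{Kie}.
Take i.i.d.\ uniform times $T_v$, independent of $Y$, and put
\[
r_v=\P\bigl(Y(v)=1\mid T,\ (Y(w))_{T_w<T_v}\bigr).
\]
If $Y$ has finite energy, or is finitely dependent with density in $(0,1)$,
then $0<r_o<1$ with positive probability. Using fresh randomness at each
vertex, choose $U_v$ uniformly in $[0,r_v]$ if $Y(v)=1$, and uniformly in
$[r_v,1]$ otherwise. Given the times and the earlier variables $U_w$, each
$U_v$ is uniform on $[0,1]$, so the $U_v$ are i.i.d. Setting
$X(v)=\mathbf 1\{U_v\le p\}$ gives an invariant coupling of $\Ber(p)$ with $Y$.
It is not the independent one, because
\[
\P\bigl(X(o)=Y(o)=1\bigr)=\E\min(p,r_o)>p\,\P\bigl(Y(o)=1\bigr).
\]

\end{document}
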